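\documentclass[12pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Freiman}{Fre\u{\i}man}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{The edge distribution of random Cayley graphs via dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
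We determine asymptotically how far the number of edges spanned by $k$ vertices of the uniform random Cayley sum graph of $\Z_N$ can deviate from its mean, for all $k$ up to $\exp\big(c(\log N)^{1/8}\big)$. The answer is the same as in $G(N,1/2)$. This extends the Green--Morris theorem from cliques to every edge density, and the extension to other abelian groups holds under a nearly optimal condition on the rank. The main tool is a sharp version of \Freiman's lemma for all even moments of exponential sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an abelian group of order $N$, and let $S\subset G$ contain each element independently with probability $p$. The random Cayley sum graph $\Gamma(G,p)$ has vertex set $G$, with distinct $a$ and $b$ adjacent when $a+b\in S$. Green~\cite{Green} asked how closely this graph, which is built from only $N$ coin tosses, resembles $G(N,p)$. He showed that $\Gamma(\Z_N,1/2)$ has clique number $O(\log N)$, and that this fails for $\FF_2^n$. For prime $N$, Green and Morris~\cite{GM} sharpened his bound to $(2+o(1))\log_2N$, which is the value in $G(N,1/2)$. The corresponding result for the independence number was proved for $p\ge(\log N)^{-1/80}$ by Campos, Dahia and Marciano~\cite{CDM1}, and for $p\ge(\log N)^{-1/3+o(1)}$ by Nenadov~\cite{Nenadov}.

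These results rest on counting sets with small sumset according to their \Freiman\ dimension, a count which was recently made very precise in~\cite{CDM2}. Such a count is the right tool for sets that span all of the possible edges or none of them, since then only the number of distinct sums matters. At every other density the multiplicities of the sums matter as well, and less is known. Mrazovi\'c~\cite{Mrazovic} proved that all sets of size at least $(\log N)^{2+\eps}$ have density $1/2+o(1)$ in $\Gamma(G,1/2)$, and Konyagin and Shkredov~\cite{KS} lowered the exponent to $1+\eps$, but these theorems do not identify the size of the fluctuations. Our main result does so, including the leading constant.

To see what answer to expect, say that a $k$-set has \emph{density} $\beta$ if it spans $\beta\binom k2$ edges, and write
\[
D(\beta\|p)=\beta\log\frac\beta p+(1-\beta)\log\frac{1-\beta}{1-p}.
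\]
If the pairwise sums of a $k$-set are distinct, then it has density at most $\beta\le p$ with probability about $\exp\big(-\binom k2D(\beta\|p)\big)$. There are about $N^k$ such sets, so they should reach density $\beta$ precisely when $\binom k2D(\beta\|p)\le k\log N$. This is also the threshold in $G(N,p)$; see, for example,~\cite{KM}. We show that no additively structured set does better.

\begin{thm}\label{thm:main}
Fix $0<\delta<1$. Let $G$ be an abelian group of order $N$ that is generated by $r$ elements, and let $0<p\le1/2$. Call an integer $k\ge2$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
(\log k)^8\le\min\{p,1/r\}\log N.
\end{equation}
The following hold in $\Gamma(G,p)$ as $N\to\infty$.
\begin{enumerate}[(a)]
\item With high probability, every set of admissible size $k$ and density $\beta\le p$ satisfies
\[
\binom k2D(\beta\|p)\le(1+\delta)k\log N.
\]
\item If $k$ is admissible and $\beta\in[0,p]$ satisfies $\binom k2D(\beta\|p)\le(1-\delta)k\log N$, then with high probability some $k$-set has density at most $\beta$.
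\end{enumerate}
\end{thm}

When $p=1/2$, replacing $S$ by its complement gives the same statements for densities above $1/2$. For $k=C\log N$, the theorem therefore determines the limiting range of densities as a function of $C$. For admissible $k$ with $k/\log N\to\infty$, it says that with high probability
\[
\max_{|A|=k}\Big|e(A)-\frac12\binom k2\Big|=\Big(\frac12+o(1)\Big)k^{3/2}\sqrt{\log N},
\]
where $e(A)$ is the number of edges spanned by $A$. At the other extreme, the case $\beta=0$ recovers the results of~\cite{CDM1,GM,Nenadov} for a much larger class of groups.

\begin{cor}\label{cor:indep}
If $p\le1/2$ and $\min\{p,1/r\}\ge(\log\log N)^9/\log N$, then with high probability the independence number of $\Gamma(G,p)$ is $(2+o(1))\log_{1/(1-p)}N$.
\end{cor}

Green's example of $\FF_2^n$ shows that the condition on $r$ is best possible up to the power of $\log\log N$. We do not expect the other restrictions in~\eqref{eq:admissible} to be optimal. In particular, our method says nothing about polynomially small $p$, where the best bound towards Alon's conjecture~\cite{Alon} that the independence number is $\tilde O(1/p)$ is the $\tilde O(p^{-3/2})$ of Alon and Pham~\cite{AP}.

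The main ingredient in the proof is an analytic form of \Freiman's lemma~\cite{Freiman}. That lemma states that a set $A$ of affine dimension $d$ satisfies $|A+A|\ge(d+1)|A|-\binom{d+1}2$. The following theorem replaces the size of the sumset by the number of solutions of $a_1+\dots+a_q=b_1+\dots+b_q$, counted with arbitrary weights.

\begin{thm}\label{thm:moments}
Let $A\subset\Z^d$ be a finite set such that $|A\cap W|\le K\dim W$ for every linear subspace $W\subset\R^d$. Then, for every $u:A\to\C$ and every integer $q\ge1$,
\[
\int_{[0,1]^d}\Big|\sum_{a\in A}u(a)e^{2\pi i\langle a,\theta\rangle}\Big|^{2q}d\theta\le q!\,K^{q-1}\Big(\sum_{a\in A}|u(a)|^2\Big)^q.
\]
\end{thm}

The constant $q!$ is best possible, as one sees by taking $A$ to be a basis and letting $d\to\infty$. Unions of parallel progressions of length $K$ show that the exponent of $K$ is also best possible. For integer $K$, splitting $A$ into $K$ linearly independent sets and applying the Khintchine--Rudin inequality~\cite{Rudin} gives the bound with $K^q$ in place of $K^{q-1}$. The extra factor of $K$ is what carries the content of \Freiman's lemma.

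Theorem~\ref{thm:moments} belongs to a series of robust versions of \Freiman's lemma, which includes the versions with few translates in~\cite{CDM1,CDM2,JM}. Closest to it is the recent theorem of Mudgal, Schildkraut and Zakharov~\cite{MSZ}, which finds in any $d$-dimensional set $A$ a subset $T$ of size $\Theta(d)$ such that $a+t=a'+t'$ has only $O(|A||T|)$ solutions. Our method controls all of the \emph{additive quadruples} of $A$, that is, all solutions of $a_1+a_2=a_3+a_4$. For instance, it gives the following statement, which is sharp up to a factor of $2$ for the vertices of a simplex.

\begin{cor}\label{cor:energy}
Let $A$ be a finite subset of a real vector space, of affine dimension $d$. If every element of $A$ is the first coordinate of at least $|A|^2/\kappa$ additive quadruples in $A$, then $d+1\le4\kappa$.
\end{cor}

\section{Overview of the proof}\label{sec:overview}

We write $E(A)$ for the number of additive quadruples in $A$. Suppose first that $A$ is a $k$-set whose additive relations leave $d$ free parameters, spread evenly over $A$, and put $K=k/d$. There should be about $N^d=N^{k/K}$ such sets, so the entropy is $K$ times smaller than for generic sets. On the other hand, Theorem~\ref{thm:moments} with $q=2$ gives $E(A)\le2Kk^2$. By a convexity argument, this implies that $e(A)$ is at least as concentrated as $K$ times a sum of $k^2/(2K)$ independent coin tosses. The cost of a deviation is thus also at most $K$ times smaller than for generic sets, and the two effects cancel. It is essential here that the constant in Theorem~\ref{thm:moments} is exactly $2$.

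There are two obstacles to making this rigorous. The first is that a set can mix many values of $K$. We deal with this by filtering $A$ into a chain $A=F_0\supset F_1\supset\cdots$, where $F_j$ is the part of $A$ that has at least $K_j=(1+\eta)^j$ elements per parameter. We then write the edge count as a combination of test functions, one for each level of the chain, and take a separate union bound at each level. For this we need a relative version of Theorem~\ref{thm:moments}, in which part of the set is held fixed.

The second obstacle is that there are $k^{\Theta(k)}$ \Freiman\ isomorphism classes of $k$-sets, whereas at level $j$ we can only afford about $N^{k/K_j}$ choices. So we do not describe $F_j$ exactly. Instead, we place it in a container of size $\exp(O(\log^2k))$, which is specified by the parameters of $F_j$ and by the short relations among about $k/K_j$ elements. Inside a container, a chaining argument bounds the fluctuations up to powers of $\log k$, and these are negligible by~\eqref{eq:admissible}.

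\subsection{\Freiman's lemma for moments}
To prove Theorem~\ref{thm:moments}, we choose an inner product for which the directions of the elements of $A$ are evenly spread over the sphere. This is the radial isotropic position of Barthe~\cite{Barthe} and Forster~\cite{Forster}, which Dvir, Saraf and Wigderson~\cite{DSW} used to study sets with many linear dependencies. A linear normalisation also underlies the geometric proof in the appendix of~\cite{MSZ}. We then run the heat flow for this inner product, in the spirit of the heat flow proofs of the Brascamp--Lieb inequalities~\cite{BCCT,CLL}. The choice of position bounds the gradient of the exponential sum at every point, and this bounds the derivative of each moment in terms of the previous one.

\subsection{Organisation of the paper}
In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}(a) from a container theorem, which is proved in Section~\ref{sec:containers}. Section~\ref{sec:moments} is self-contained and proves Theorem~\ref{thm:moments}, its relative version and Corollary~\ref{cor:energy}. Theorem~\ref{thm:main}(b) is proved in Section~\ref{sec:lower}, and Appendix~\ref{sec:appendix} contains two estimates for random processes.

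For a finitely supported function $u$ on an abelian group, we put $\hat u(\gamma)=\sum_au(a)\gamma(a)$. Norms of functions on the group use counting measure, and norms on its dual use the Haar probability measure. Throughout, logarithms are natural and $L=\log N$.

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:main}

Given $k\ge3$ and $0<\eta\le1$, let
\[
\ell=2\lceil\log k\rceil,\qquad K_j=(1+\eta)^j,\qquad \Delta_0=1,\qquad\Delta_j=K_j-K_{j-1}\quad(j\ge1),
\]
and let $J$ be minimal with $K_J\ge k$. For $F\subset G$, put $w_F=\frac12\,1_F*1_F$, so that $\norm{w_F}_1=|F|^2/2$ and $\norm{w_F}_2^2=E(F)/4$. To a chain $F_i\supset\dots\supset F_J\supset F_{J+1}=\emptyset$ we associate the non-negative function
\begin{equation}\label{eq:Y}
Y_i=\sum_{j=i}^J\frac{w_{F_j}-w_{F_{j+1}}}{K_j}=\frac{w_{F_i}}{K_i}-\sum_{j=i+1}^J\Big(\frac1{K_{j-1}}-\frac1{K_j}\Big)w_{F_j}.
\end{equation}
Since $\Delta_0+\dots+\Delta_j=K_j$, a chain that starts at $F_0=A$ satisfies
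\begin{equation}\label{eq:sumY}
\sum_{i=0}^J\Delta_iY_i=w_A.
\end{equation}

\begin{thm}\label{thm:containers}
For every $0<\eta\le1$ there exists $C>0$ such that the following holds. Let $k\ge3$, and let $G$ be an abelian group of order $N$ generated by $r\geq1$ elements. For $0\le j\le J$ and $0\le d\le k$, there is a family $\cX_{j,d}$ of subsets of $G$, each of size at most $e^{\ell^2}$, with
\begin{equation}\label{eq:family}
|\cX_{j,d}|\le N^d\exp\big(Cr\ell^5k/K_j\big).
\end{equation}
Moreover, every $k$-set $A\subset G$ has a chain $A=F_0\supset\dots\supset F_J\supset F_{J+1}=\emptyset$ and integers $d_0,\dots,d_J\in[0,k]$ such that:
\begin{enumerate}[(i)]
\item each $F_j$ is contained in a member of $\cX_{j,d_j}$;
\item $\sum_{j=0}^J\Delta_jd_j\le k$;
\item $\norm{Y_i}_2^2\le(1+\eta)^2\norm{Y_i}_1+Ck^2/(\ell^2K_i)$ for every $0\le i\le J$.
\end{enumerate}
\end{thm}

We next collect the probabilistic input. Let $\xi=p-1_S$, and define
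\[
\psi(z)=\log\EE e^{z\xi(0)}=pz+\log(1-p+pe^{-z}),\qquad\rho(z)=\frac{pe^{-z}}{1-p+pe^{-z}}.
\]
Then $\psi'=p-\rho$ and $\psi''=\rho(1-\rho)$. As $p\le1/2$, the function $\psi''$ is decreasing on $[0,\infty)$, where it satisfies
\begin{equation}\label{eq:psi2}
pe^{-z}/2\le\psi''(z)\le\min\{p,2pe^{-z}\}.
\end{equation}

\begin{lem}\label{lem:psi}
If $\lambda>0$ and $Y:G\to[0,\infty)$, then $\sum_x\psi(\lambda Y(x))\le\psi(\lambda)\max\{\norm Y_1,\norm Y_2^2\}$.
\end{lem}

\begin{proof}
The function $\psi(z)/z=\int_0^1\psi'(tz)\,dt$ is increasing and concave on $[0,\infty)$, and it vanishes at $0$. Its tangent line at $\lambda$ gives $a,b\ge0$ such that $\psi(z)\le az+bz^2$ for all $z\ge0$, with equality at $z=\lambda$. The sum is therefore at most $a\lambda\norm Y_1+b\lambda^2\norm Y_2^2$.
\end{proof}

In the next two lemmas, $\eps$ is a uniformly random element of $\{-1,1\}^G$. The first is a form of an inequality of Augeri~\cite{Augeri}, and the second follows from Maurey's sampling method, as in~\cite{RV}. Both are proved in Appendix~\ref{sec:appendix}.

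\begin{lem}\label{lem:augeri}
For every finite non-empty set $\cY\subset\R^G$,
\[
\log\EE\exp\max_{g\in\cY}\Big(\langle\xi,g\rangle-\sum_x\psi(g(x))\Big)\le\EE\max_{g\in\cY}\langle\eps,g\rangle.
\]
\end{lem}

\begin{lem}\label{lem:width}
If $X\subset G$ and $|X|\le e^{\ell^2}$, then
$\EE\max\big\{|\langle\eps,w_F\rangle|:F\subset X,\ |F|\le k\big\}=O(k^{3/2}\ell^{5/2})$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) assuming Theorem~\ref{thm:containers}]
Let
\[
f(z)=D(\rho(z)\|p)=z\psi'(z)-\psi(z)=\int_0^zt\psi''(t)\,dt,
\]
which increases from $0$ to $f(\infty)=D(0\|p)\in[p,\log2]$. There is nothing to prove for those $k$ with $\binom k2f(\infty)\le(1+\delta)kL$. Every other admissible $k$ is larger than $2L$, and for each such $k$ we define $\lambda=\lambda(k)$ by
\begin{equation}\label{eq:lambda}
\binom k2f(\lambda)=(1+\delta/2)kL.
\end{equation}
Then $\delta p/4\le f(\infty)-f(\lambda)\le2p(1+\lambda)e^{-\lambda}$ by~\eqref{eq:psi2}, so $\lambda=O_\delta(1)$. Also $f(\lambda)\ge p\lambda^2e^{-\lambda}/4$ and $\psi(\lambda)\le p\lambda^2/2$. Hence there is a constant $C_\delta$ such that
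\begin{equation}\label{eq:lambdabounds}
\lambda\le C_\delta,\qquad\lambda^2\le\frac{C_\delta L}{pk}\qquad\text{and}\qquad k^2\psi(\lambda)\le C_\delta kL.
\end{equation}
Apply Theorem~\ref{thm:containers} with $\eta=\min\{1,\delta/(8C_\delta)\}$. From now on, implicit constants depend only on $\delta$.

Fix $k$, $i$, $d$ and $X\in\cX_{i,d}$, and let $\cY$ consist of the functions $\lambda Y_i$ for all chains with $F_i\subset X$ and $|F_i|\le k$. By the second expression in~\eqref{eq:Y} and Lemma~\ref{lem:width},
\[
\EE\max_{g\in\cY}\langle\eps,g\rangle=O\big(\lambda k^{3/2}\ell^{5/2}/K_i\big).
\]
We apply Lemma~\ref{lem:augeri} and Markov's inequality, and take a union bound over $X$ using~\eqref{eq:family}. With probability at least $1-k^{-5}$, every chain with $|F_i|\le k$ and $F_i$ inside a member of $\cX_{i,d}$ satisfies
\begin{equation}\label{eq:level}
\lambda\langle\xi,Y_i\rangle\le\sum_x\psi(\lambda Y_i(x))+dL+O\Big(\frac{r\ell^5k+\lambda k^{3/2}\ell^{5/2}}{K_i}\Big)+5\log k.
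\end{equation}
Since $J=O(\ell)$ and $k>2L$, with high probability this holds for all $k$, $i$ and $d$ simultaneously. We assume that it does.

Let $A$ be a $k$-set of density $\beta\le p$, and take its chain from Theorem~\ref{thm:containers}. We use~\eqref{eq:level} with $d=d_i$, bound the first term on its right-hand side by Lemma~\ref{lem:psi} and property~(iii), multiply by $\Delta_i$ and sum over $i$. Note that $\sum_i\Delta_i\le2k$ and $\sum_i\Delta_i/K_i=O(\ell)$, and that $\sum_i\Delta_i\norm{Y_i}_1=k^2/2$ by~\eqref{eq:sumY}. Using~\eqref{eq:sumY} again, together with property~(ii), we obtain
\[
\lambda\langle\xi,w_A\rangle\le(1+\eta)^2\frac{k^2}2\psi(\lambda)+kL+O\Big(\frac{k^2\psi(\lambda)}\ell+r\ell^6k+\lambda k^{3/2}\ell^{7/2}+k\ell\Big).
\]
By~\eqref{eq:admissible}, both $r$ and $1/p$ are $O(L/\ell^8)$. So~\eqref{eq:lambdabounds} shows that the error term is $O(kL/\sqrt\ell)=o(kL)$. Separating the terms $a=b$ in $w_A$ gives $\langle\xi,w_A\rangle\ge\binom k2(p-\beta)-k/2$. It follows that
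\[
\binom k2\big(\lambda(p-\beta)-\psi(\lambda)\big)\le\big(1+2C_\delta\eta+o(1)\big)kL<\binom k2f(\lambda),
\]
where the last step uses~\eqref{eq:lambda}. As $f(\lambda)=\lambda(p-\rho(\lambda))-\psi(\lambda)$, this says that $\beta>\rho(\lambda)$. Hence $D(\beta\|p)<f(\lambda)$, and~\eqref{eq:lambda} completes the proof.
\end{proof}

\section{Chains of containers}\label{sec:containers}

In this section we deduce Theorem~\ref{thm:containers} from the following relative version of Theorem~\ref{thm:moments}, whose proof is given in Section~\ref{sec:moments}.

\begin{thm}\label{thm:relative}
Let $U$ be an abelian group, and let $\phi:U\to V$ be a homomorphism to a finite-dimensional real vector space. Let $u:U\to[0,\infty)$ be finitely supported, and put $v=u\,1_{\ker\phi}$. Suppose that, for every subspace $W\subset V$, at most $K\dim W$ elements $a\in\supp(u)\setminus\ker\phi$ have $\phi(a)\in W$. Then
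\begin{equation}\label{eq:relative}
\norm{\hat u}_4^4-\norm{\hat v}_4^4\le2K\big(\norm u_2^4-\norm v_2^4\big).
\end{equation}
Moreover, if $v=0$, then $\norm{\hat u}_{2q}^{2q}\le q!\,K^{q-1}\norm u_2^{2q}$ for every integer $q\ge1$.
\end{thm}

We also need to discard the elements that satisfy few short relations. We do so by repeatedly removing dissociated sets, a device that goes back to Bourgain~\cite{Bourgain}. Say that a sequence in $G$ is \emph{free} if no term is a sum of at most $\ell$ earlier terms and their negatives. Repetitions are allowed in these sums, and so is the empty sum.

We will use the following consequence of H\"older's inequality. If $|A|\le k$ and $g$ is a function on the dual of $G$, then
\begin{equation}\label{eq:holder}
\norm{g\,\hat1_A}_2^2\le\norm g_\ell^2\,\norm{\hat1_A}_{2\ell/(\ell-2)}^2\le k^{1+2/\ell}\norm g_\ell^2\le ek\norm g_\ell^2,
\end{equation}
since $\norm{\hat1_A}_\infty\le k$ and $\norm{\hat1_A}_2^2\le k$.

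\begin{lem}\label{lem:free}
If $|A|\le k$ and $P\subset A$ is covered by $t$ free sequences, then $\norm{1_P*1_A}_2^2\le e\ell tk^2$.
\end{lem}

\begin{proof}
For functions $g$ and $h$ on a probability space, H\"older's inequality shows that the second derivative of $s\mapsto\norm{g+sh}_\ell^2$ is at most $2(\ell-1)\norm h_\ell^2$. Therefore $\norm{g+h}_\ell^2\le\norm g_\ell^2+\ell\norm h_\ell^2$ whenever $\EE|g|^{\ell-2}\bar gh=0$. Since $\ell$ is even, this condition holds if $h(\gamma)=\gamma(a)$ for a term $a$ of a free sequence and $g(\gamma)$ is the sum of $\gamma(b)$ over some of the earlier terms $b$. By induction, $\norm{\hat1_Q}_\ell^2\le\ell|Q|$ for every set $Q$ of terms of a free sequence. The triangle and Cauchy--Schwarz inequalities now give $\norm{\hat1_P}_\ell^2\le\ell t|P|$, and we conclude by~\eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:containers} assuming Theorem~\ref{thm:relative}]
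Implicit constants may depend on $\eta$. Fix a $k$-set $A$.

\smallskip\noindent\emph{Step 1: generators.}
Put $B_0=T_0=A$. For $1\le j\le J$, obtain $B_j$ from $B_{j-1}$ by removing free sequences of length $\lceil\ell^3k/K_j\rceil$ for as long as this is possible. Then
\begin{equation}\label{eq:peel}
B_{j-1}\setminus B_j\text{ is a union of at most }K_j/\ell^3\text{ free sequences.}
\end{equation}
Let $T_j$ be the set of terms of a longest free sequence in $B_j$. Then $|T_j|<\ell^3k/K_j$, and every element of $B_j$ is a sum of at most $\ell$ elements of $T_j\cup-T_j$. Put $\Lambda_j=T_j\cup\dots\cup T_J\subset A$, so that $|\Lambda_j|=O(\ell^3k/K_j)$ for all $0\le j\le J$.

\smallskip\noindent\emph{Step 2: real models.}
Let $\pi_j:\Z^{\Lambda_j}\to G$ be the homomorphism $n\mapsto\sum_an_aa$, and call $n$ \emph{short} if $\norm n_1\le\ell$. Let $R_j\subset\R^{\Lambda_j}$ be the span of the vectors $n\in\ker\pi_j$ with $\norm n_1\le4\ell$, and put $V_j=\R^{\Lambda_j}/R_j$. For $b\in B_j$, define $\phi_j(b)=n+R_j$, where $n$ is any short vector with $\pi_j(n)=b$.

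By the choice of $R_j$, the map $\phi_j:B_j\to V_j$ is well defined, and it sends additive quadruples to additive quadruples. The inclusion $\Lambda_{j+1}\subset\Lambda_j$ induces a linear map $V_{j+1}\to V_j$, which takes $\phi_{j+1}(b)$ to $\phi_j(b)$ for every $b\in B_{j+1}$.

\smallskip\noindent\emph{Step 3: the chain.}
We choose subspaces $W_j\subset V_j$ for $j=J,J-1,\dots,0$ in turn. Let $\overline W_j$ be the image of $W_{j+1}$ in $V_j$, with $\overline W_J=0$. Among the subspaces $W\supset\overline W_j$, let $W_j$ be one that maximises
\[
|\phi_j^{-1}(W)|-K_j\dim W.
\]
When $j=0$ we can, and do, take $W_0=V_0$, because $K_0=1$ and $\phi_0(A)$ spans $V_0$. Put $F_j=\phi_j^{-1}(W_j)\subset B_j$ and $d_j=\dim W_j$, with $F_{J+1}=\emptyset$ and $d_{J+1}=0$. The sets $F_j$ form a chain with $F_0=A$. By maximality and downward induction, $W_j$ is spanned by $\phi_j(F_j)$.

Comparing $W_j$ with $\overline W_j$ gives $|F_j|-|F_{j+1}|\ge K_j(d_j-d_{j+1})$. Hence
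\[
\sum_j\Delta_jd_j=\sum_jK_j(d_j-d_{j+1})\le k,
\]
which is property~(ii). Comparing $W_j$ with a subspace $W\supset W_j$ gives
\begin{equation}\label{eq:sparse}
|\phi_j^{-1}(W)\setminus F_j|\le K_j(\dim W-\dim W_j).
\end{equation}

\smallskip\noindent\emph{Step 4: the containers.}
Let $M_j\subset\Z^{\Lambda_j}$ be the lattice of vectors whose image in $V_j$ lies in $W_j$, and let $X_j$ be the image under $\pi_j$ of the short vectors in $M_j$. Then $F_j\subset X_j$ and $|X_j|\le(2k+1)^\ell\le e^{\ell^2}$. Define $\cX_{j,d}$ to be the family of all sets $X_j$ that arise in this way from a $k$-set $A$ with $d_j=d$. Property~(i) then holds, and we must check~\eqref{eq:family}.

Write $n=|\Lambda_j|$, and identify $\Z^{\Lambda_j}$ with $\Z^n$. Choose a basis of $R_j$ consisting of vectors in $\ker\pi_j$ of $\ell^1$-norm at most $4\ell$, and let $M_j'\subset M_j$ be the lattice that it generates. Choose also $d$ short vectors whose images span $W_j$. There are $\exp(O(\ell^5k/K_j))$ possibilities for $n$ and these vectors, and they determine both $M_j'$ and $M_j$.

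The set $X_j$ is now determined by the homomorphism $M_j/M_j'\to G$ induced by $\pi_j$. We have $M_j/M_j'\cong\Z^d\times H$, where $H=(R_j\cap\Z^n)/M_j'$. The order of $H$ is at most the covolume of $M_j'$ in $R_j$, which is at most $(4\ell)^n$ by Hadamard's inequality. As $G$ is a product of at most $r$ cyclic groups, there are at most $N^d|H|^r$ such homomorphisms. This proves~\eqref{eq:family}.

\smallskip\noindent\emph{Step 5: the energy bound.}
Put $F_j'=F_j\cap B_{j+1}$ for $j<J$, and $F_J'=F_J$, so that $F_{j+1}\subset F_j'\subset F_j$. We claim that
\begin{equation}\label{eq:increment}
E(F_j')-E(F_{j+1})\le2K_{j+1}\big(|F_j|^2-|F_{j+1}|^2\big).
\end{equation}
For $j=J$ this follows from $E(F_J)\le k|F_J|^2$. For $j<J$, the set $\{(b,\phi_{j+1}(b)):b\in F_j'\}$ in the group $U=G\times V_{j+1}$ has the same additive quadruples as $F_j'$. Apply Theorem~\ref{thm:relative} to its indicator function and to the projection $U\to V_{j+1}/W_{j+1}$. The elements in the kernel are those with $b\in F_{j+1}$, and the hypothesis holds with $K=K_{j+1}$ by~\eqref{eq:sparse}. This gives~\eqref{eq:increment}.

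Let $v_j=w_{F_j'}-w_{F_{j+1}}\ge0$ and $Y_i'=\sum_{j\ge i}v_j/K_j$. We have $0\le Y_{j+1}'\le w_{F_{j+1}}/K_j$ at every point, and so
\begin{align*}
\norm{Y_j'}_2^2-\norm{Y_{j+1}'}_2^2&\le\frac{\norm{v_j}_2^2+2\langle v_j,w_{F_{j+1}}\rangle}{K_j^2}=\frac{E(F_j')-E(F_{j+1})}{4K_j^2}\le(1+\eta)\frac{|F_j|^2-|F_{j+1}|^2}{2K_j}.
\end{align*}
Summing over $j\ge i$ gives $\norm{Y_i'}_2^2\le(1+\eta)\norm{Y_i}_1$.

Finally, $0\le w_{F_j}-w_{F_j'}\le1_{F_j\setminus F_j'}*1_A$, and $F_j\setminus F_j'\subset B_j\setminus B_{j+1}$ for $j<J$. By~\eqref{eq:peel} and Lemma~\ref{lem:free},
\[
\norm{Y_i-Y_i'}_2\le\sum_{j\ge i}\frac1{K_j}\Big(\frac{eK_{j+1}k^2}{\ell^2}\Big)^{1/2}=O\Big(\frac k{\ell\sqrt{K_i}}\Big).
\]
Property~(iii) now follows from the inequality $(x+y)^2\le(1+\eta)x^2+(1+1/\eta)y^2$.
\end{proof}

\section{\Freiman's lemma for moments}\label{sec:moments}

We begin with the form of radial isotropic position~\cite{Barthe,Forster} that we need. We include a proof, since the usual statements concern a slightly different setting.

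\begin{lem}\label{lem:position}
Let $(x_a)_{a\in A}$ be a finite family of non-zero vectors in $\R^d$, at most $K\dim W$ of which lie in any subspace $W$. For every $K'>K$ there is a Euclidean norm $|\cdot|$ on $\R^d$ such that, for all real numbers $(c_a)_{a\in A}$,
\begin{equation}\label{eq:frame}
\Big|\sum_ac_ax_a\Big|^2\le K'\sum_ac_a^2|x_a|^2.
\end{equation}
\end{lem}

\begin{proof}
On the cone of positive definite matrices, consider
\[
\Psi(T)=\sum_a\log\langle Tx_a,x_a\rangle-K'\log\det T+\tr T.
\]
We claim that $\Psi$ attains its minimum. Take a sequence of matrices $T$ that leaves every compact subset of the cone, and write $t_1\le\dots\le t_d$ for the eigenvalues of $T$. After passing to a subsequence, the corresponding orthonormal eigenbases converge to a basis $e_1,\dots,e_d$.

Let $i(a)$ be the least $i$ such that $x_a$ lies in the span of $e_1,\dots,e_i$. Then eventually $\langle Tx_a,x_a\rangle\ge c\,t_{i(a)}$ for some fixed $c>0$. The numbers $s_i=\max\{\log(1/t_i),0\}$ are non-increasing, and at most $Ki$ elements $a$ have $i(a)\le i$. Hence $\sum_as_{i(a)}\le K\sum_is_i$, and so
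\[
\Psi(T)\ge\sum_i\big(t_i-K'\log t_i-Ks_i\big)-O(1).
\]
Each summand is bounded below, and tends to infinity if $t_i\to0$ or $t_i\to\infty$. This proves the claim.

Let $T$ be a minimiser, and let $y_a$ be the unit vector in the direction of $T^{1/2}x_a$. Differentiating $\Psi\big(T^{1/2}(I+sH)T^{1/2}\big)$ at $s=0$ for every symmetric $H$ gives $\sum_ay_ay_a^{\mathsf T}=K'I-T$. So the matrix with columns $y_a$ has operator norm at most $\sqrt{K'}$. This is~\eqref{eq:frame} for the norm $|x|^2=\langle Tx,x\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Fix $K'>K$, and give $V$ the inner product obtained by applying Lemma~\ref{lem:position} to the vectors $\phi(a)$ with $a\in\supp(u)\setminus\ker\phi$. For $t\ge0$, define
\[
u_t(a)=u(a)e^{-t|\phi(a)|^2/2}\qquad\text{and}\qquad m_q(t)=\norm{\hat u_t}_{2q}^{2q}.
\]
Thus $u_0=u$, and $u_t\to v$ as $t\to\infty$. We will show that, for every $q\ge2$,
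\begin{equation}\label{eq:ode}
-m_q'(t)\le q^2K'\,m_{q-1}(t)\cdot\big(-m_1'(t)\big).
\end{equation}

The moment $m_q(t)$ is the sum of $\prod_iu_t(a_i)u_t(b_i)$ over the solutions of $a_1+\dots+a_q=b_1+\dots+b_q$. Write $x_i=\phi(a_i)$ and $y_i=\phi(b_i)$. Passing from $m_q$ to $-m_q'$ multiplies each term by
\[
\frac12\sum_i\big(|x_i|^2+|y_i|^2\big)=\sum_{i,j}\langle x_i,y_j\rangle-\frac12\sum_{i\ne j}\big(\langle x_i,x_j\rangle+\langle y_i,y_j\rangle\big),
\]
where the equality holds because $\sum_ix_i=\sum_iy_i$. Put $M=\hat u_t(\gamma)$ and $Z=\sum_au_t(a)\gamma(a)\phi(a)$, and extend the inner product bilinearly to the complexification of $V$. Taking expectations over $\gamma$, we obtain
\[
-m_q'=q^2\,\EE|M|^{2q-2}\langle Z,\bar Z\rangle-q(q-1)\re\EE|M|^{2q-4}\bar M^2\langle Z,Z\rangle.
\]
Write $M=|M|e^{i\theta}$ and $\gamma(a)=e^{i(\theta+\theta_a)}$, with $\theta$ chosen arbitrarily if $M=0$. Then $e^{-i\theta}Z=X+iY$ for the real vectors
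\[
X=\sum_au_t(a)\cos\theta_a\,\phi(a)\qquad\text{and}\qquad Y=\sum_au_t(a)\sin\theta_a\,\phi(a),
\]
and the identity above becomes
\[
-m_q'=q\,\EE|M|^{2q-2}\big(|X|^2+(2q-1)|Y|^2\big).
\]
We apply~\eqref{eq:frame} to both $X$ and $Y$. As $\cos^2\theta_a+(2q-1)\sin^2\theta_a=q-(q-1)\cos2\theta_a$, this gives
\[
-m_q'\le qK'\sum_au_t(a)^2|\phi(a)|^2\,\EE|M|^{2q-2}\big(q-(q-1)\cos2\theta_a\big).
\]
Now $\EE|M|^{2q-2}\cos2\theta_a=\re\EE\,M^{q-2}\bar M^q\gamma(2a)$. This is non-negative, since it counts the solutions of a linear equation with the non-negative weights $u_t$. Dropping it, and noting that $-m_1'=\sum_au_t(a)^2|\phi(a)|^2$, we arrive at~\eqref{eq:ode}.

For $q=2$, integrating~\eqref{eq:ode} over $[0,\infty)$ gives $m_2(0)-m_2(\infty)\le2K'\big(m_1(0)^2-m_1(\infty)^2\big)$. If $v=0$, then $m_q(\infty)=0$ for every $q$. In this case, integrating~\eqref{eq:ode} over $[t,\infty)$ shows, by induction on $q$, that $m_q(t)\le q!\,(K')^{q-1}m_1(t)^q$ for all $t\geq0$. Both conclusions follow on letting $K'\to K$.
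\end{proof}

Theorem~\ref{thm:moments} is the case where $\phi$ is the inclusion $\Z^d\subset\R^d$. Indeed, its hypothesis implies that $0\notin A$, and replacing $u$ by $|u|$ cannot decrease an even moment.

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
Replace each $a\in A$ by $(a,1)$. This preserves the additive quadruples, and $A$ now spans a vector space $V$ of dimension $d+1$. Choose a proper subspace $W\subset V$ that minimises
\[
K=\frac{|A\setminus W|}{\dim V-\dim W}.
\]
Then $0<K\le|A|/(d+1)$. By minimality, every subspace $W'\supset W$ contains at most $K(\dim W'-\dim W)$ elements of $A\setminus W$. So~\eqref{eq:relative}, applied to $1_A$ and the quotient map $V\to V/W$, gives
\[
\frac{|A\setminus W|\,|A|^2}\kappa\le E(A)-E(A\cap W)\le2K\big(|A|^2-|A\cap W|^2\big)\le4K|A|\,|A\setminus W|.
\]
Hence $|A|\le4\kappa K\le4\kappa|A|/(d+1)$, as required.
\end{proof}

\section{Lower bound}\label{sec:lower}

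We prove Theorem~\ref{thm:main}(b) by a truncated second moment argument, applied to sets with distinct pairwise sums. The proof uses no assumption on $G$, and uses~\eqref{eq:admissible} only through $\log k=o(L)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $n=\binom k2$. Let $\beta'\in[0,\beta]$ be minimal such that $D:=D(\beta'\|p)$ satisfies $nD\le(1-\delta/2)kL$. Since $D\le\log2$, we have
\begin{equation}\label{eq:kD}
kD/2\le(1-\delta/3)L
\end{equation}
for large $N$. For $x\in G$, let $h_x=\beta'/p$ if $x\in S$, and $h_x=(1-\beta')/(1-p)$ otherwise. Then $0\le h_x\le2$, $\EE h_x=1$ and $\EE(h_x\log h_x-h_x+1)=D$. Put $s=\delta/100$. On $[0,2]$ we have
\[
y^{1+s}-1-(1+s)(y-1)\le s(1+s)2^s(y\log y-y+1),
\]
as one sees by comparing second derivatives, and also $y\log^2y=O(y\log y-y+1)$. Therefore
\begin{equation}\label{eq:h}
\EE h_x^{1+s}\le\exp\big(s(1+2s)D\big)\qquad\text{and}\qquad\EE h_x\log^2h_x=O(D).
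\end{equation}

Let $\mathcal T$ be the set of $\mathbf a\in G^k$ whose entries are distinct and whose sums $a_i+a_j$, for $i<j$, are also distinct. Then $|\mathcal T|=(1-o(1))N^k$. Write $\Sigma(\mathbf a)$ for the set of these $n$ sums, and put $h_H=\prod_{x\in H}h_x$ for $H\subset G$. Let $\PP_{\mathbf a}$ be the measure with density $h_{\Sigma(\mathbf a)}$, under which the elements of $\Sigma(\mathbf a)$ lie in $S$ independently with probability $\beta'$. Finally, define
\[
R_{\mathbf a}=\frac1{|\mathcal T|}\sum_{\mathbf b\in\mathcal T}h_{\Sigma(\mathbf a)\cap\Sigma(\mathbf b)}.
\]
We claim that, with $\PP_{\mathbf a}$-probability $1-o(1)$ and uniformly in $\mathbf a$, the set of entries of $\mathbf a$ has density at most $\beta$ and $R_{\mathbf a}\le1+o(1)$.

The first assertion is trivial if $\beta'=0$. Otherwise $nD=(1-\delta/2)kL$. By~\eqref{eq:h}, under $\PP_{\mathbf a}$ the variable $\log h_{\Sigma(\mathbf a)}$ has mean $nD$ and variance $O(nD)$. So with high probability it exceeds $(1-\delta)kL\ge nD(\beta\|p)$. But it is a decreasing affine function of the density, and its value at density $\beta$ is $nD(\beta\|p)-nD(\beta\|\beta')$. The density is therefore at most $\beta$.

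For the second assertion, define the \emph{pattern} of $\mathbf b$ to be the graph on $[k]$ whose edges are the pairs $ij$ with $b_i+b_j\in\Sigma(\mathbf a)$, each labelled by this sum. Let $t$ be the number of edges in a spanning forest. The pattern has at most $tk/2$ edges, and it is shared by at most a $2N^{-t}$ proportion of $\mathcal T$.

Next, there are at most $k^{8t}$ patterns with a given value of $t$. Indeed, the labels on a spanning tree of a component determine all sums across the bipartition of that tree. If the component has an edge inside one of the two parts, then the label of one such edge determines all of the remaining sums in the component. So the pattern is determined by at most $2t$ labelled edges.

The empty pattern contributes at most $1$ to $R_{\mathbf a}$. Let $R'$ be the contribution of the others. By the subadditivity of $y\mapsto y^s$, together with~\eqref{eq:kD} and~\eqref{eq:h},
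\[
\EE_{\mathbf a}(R')^s\le\sum_{t\ge1}2k^{8t}N^{-st}\exp\big(s(1+2s)Dtk/2\big)\le\sum_{t\ge1}2k^{8t}N^{-s\delta t/4}=o(1).
\]
The claim now follows from Markov's inequality.

Let $\mathcal E_{\mathbf a}$ be the event in the claim, which depends only on $S\cap\Sigma(\mathbf a)$, and put
\[
Z=\frac1{|\mathcal T|}\sum_{\mathbf a\in\mathcal T}h_{\Sigma(\mathbf a)}1_{\mathcal E_{\mathbf a}}.
\]
By the claim, $\EE Z=1-o(1)$. To bound the second moment, we drop the indicator from the second factor of $Z$ and integrate out the elements outside $\Sigma(\mathbf a)$. This gives
\[
\EE Z^2\le\frac1{|\mathcal T|}\sum_{\mathbf a\in\mathcal T}\EE\big[h_{\Sigma(\mathbf a)}1_{\mathcal E_{\mathbf a}}R_{\mathbf a}\big]\le1+o(1).
\]
Hence $Z>0$ with high probability, and in that case some $k$-set has density at most $\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
The hypothesis implies that every $2\le k\le5L/p$ is admissible when $N$ is large. Since $D(0\|p)=\log\frac1{1-p}\ge p$, the result follows from both parts of Theorem~\ref{thm:main} with $\beta=0$ and $\delta$ arbitrarily small.
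\end{proof}

\appendix
\section{Two estimates for random processes}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:augeri}]
Let $\Phi(\xi)$ denote the maximum on the left-hand side. Let $\mu$ be the law of $\xi$, and let $\nu$ be the probability measure proportional to $e^\Phi\mu$. Then
\[
\log\EE_\mu e^\Phi=\EE_\nu\Phi-D(\nu\|\mu),
\]
where $D$ now denotes relative entropy. Order the elements of $G$. Let $\nu_x$ be the conditional law of $\xi(x)$ under $\nu$ given the earlier coordinates, let $m(x)$ be its mean, and let $\mu_x$ be the law of $\xi(x)$ under $\mu$. By the chain rule, $D(\nu\|\mu)=\EE_\nu\sum_xD(\nu_x\|\mu_x)$. Moreover, $D(\nu_x\|\mu_x)\ge m(x)z-\psi(z)$ for every real $z$. Applying this with $z=g(x)$, where $g$ attains the maximum in $\Phi(\xi)$, we obtain
\[
\log\EE_\mu e^\Phi\le\EE_\nu\max_{g\in\cY}\langle\xi-m,g\rangle.
\]
Under $\nu$, the variables $\xi(x)-m(x)$ are martingale differences with values in $[-1,1]$. Among variables of mean zero with values in $[-1,1]$, a uniform sign maximises the expectation of every convex function. Since the maximum over $\cY$ is convex, we may replace the differences by independent signs one at a time, starting from the last, without decreasing the expectation.
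\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
Let $F\subset X$ be non-empty with $|F|\le k$. Sample $a_1,\dots,a_n$ independently and uniformly from $F$, and put $g(\gamma)=\frac{|F|}n\sum_i\gamma(a_i)$. By Hoeffding's inequality applied to each $\gamma$, some outcome satisfies $\norm{g-\hat1_F}_\ell=O(k\sqrt{\ell/n})$. There are at most $k|X|^n$ possible functions $g$. If $F$ and $F'$ are approximated by the same one, then by~\eqref{eq:holder},
\[
\norm{w_F-w_{F'}}_2=\tfrac12\big\lVert(\hat1_F-\hat1_{F'})(\hat1_F+\hat1_{F'})\big\rVert_2=O\big(k^{3/2}\sqrt{\ell/n}\big).
\]
Since $\log|X|\le\ell^2$, it follows that for $0<\sigma\le k^{3/2}$ the functions $w_F$ can be covered by $\exp(O(k^3\ell^3/\sigma^2))$ balls of radius $\sigma$ in $\ell^2(G)$. These functions include $w_\emptyset=0$, they have norm at most $k^{3/2}$, and distinct ones are at distance at least $1/2$. Dudley's inequality (see~\cite[Chapter~8]{Vershynin}) now bounds the expected maximum by
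\[
O\Big(\int_{1/8}^{k^{3/2}}\frac{k^{3/2}\ell^{3/2}}\sigma\,d\sigma+k^{3/2}\ell^{3/2}\Big)=O(k^{3/2}\ell^{5/2}).\qedhere
\]
\end{proof}

\end{document}
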